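\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ord}{\textup{ord}}
\newcommand{\ind}{\textup{ind}}
\newcommand{\Gal}{\textup{Gal}}
\newcommand{\li}{\textup{li}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}

\title{Equality of orders modulo a prime over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For infinite, finitely generated multiplicative subgroups $W_1,\ldots,W_k$ of a number field, we give an explicit necessary and sufficient condition for their reductions to have equal orders modulo infinitely many primes. The density of these primes is shown to be a rational multiple of an explicit Euler product. The same condition is valid over every finitely generated domain, and it also settles the problem for matrices. This extends J\"arviniemi's solution of the Schinzel--W\'ojcik problem for rational numbers. We further determine all ratios and all orderings of orders which occur infinitely often. For positive rationals we bound the least prime with equal orders by a power of the logarithmic height. In characteristic zero the proofs use the Riemann hypothesis for Dedekind zeta functions, of which proofs have recently appeared.
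\end{abstract}

\maketitle

\section{Introduction}

The following question goes back to Schinzel and W\'ojcik \cite{SW, Wojcik}.

Let $K$ be a number field, and let $a_1,\ldots,a_k\in K^\times$ be of infinite order. When is $\ord_\p(a_1)=\ldots=\ord_\p(a_k)$ for infinitely many primes $\p$ of $K$?

Schinzel and W\'ojcik showed that this is so for any two rationals, and Just and Pollack \cite{JuP} treated pairs in imaginary quadratic fields. W\'ojcik \cite{Wojcik} obtained a positive answer from Schinzel's Hypothesis H when the $a_i$ generate a torsion-free group. Under GRH,\footnote{By GRH we mean the Riemann hypothesis for all Dedekind zeta functions. A proof is given in the recent preprint \cite{ERH}; see also \cite{Banks} for Dirichlet $L$-functions. Granting it, our results are unconditional, as are the earlier results obtained under GRH. We claim no credit for this, and we keep the hypothesis in the statements to show where it is used.} Pappalardi and Susa \cite{PS} proved for $K=\Q$ that the primes in question have a density. J\"arviniemi \cite[Theorem 1.1]{J} then solved the problem for $K=\Q$, again under GRH. The answer is positive unless $-1$ is a product of powers of the $a_i$ and some relation $\prod a_i^{f_i}=1$ has $\sum f_i$ odd.

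Over number fields the closest work is that of J\"arviniemi and Perucca \cite{JP}, which builds on Lenstra's \cite{Lenstra}. They prove under GRH that a set of primes defined by conditions on the indices of several groups is either finite or of positive density, and they give a procedure for computing the possible tuples of indices. With Sgobba \cite{JPS} they express many such densities as products of local Haar measures. These papers do not give an explicit condition for equality of orders. They also leave aside the rationality of the local factors in this problem, which involves infinitely many tuples of indices.

Our starting point is that, in suitable coordinates on the relevant Galois group, the local conditions for equality of orders are invariant under scaling. They can therefore be tested arbitrarily close to the identity, where the field $K$ plays no role.

Throughout, $W_1,\ldots,W_k$ are infinite, finitely generated subgroups of the multiplicative group of a field. They generate a group $W$ of rank $r$, whose torsion subgroup is cyclic of order $w$. For $J\subset\{1,\ldots,k\}$ let $W_J$ be generated by the $W_i$ with $i\in J$, and let $r_J$ be its rank. Let $\Delta$ be the least common multiple of the orders of the torsion subgroups of the groups $W/W_J$. Taking $J=\emptyset$ shows that $w\mid\Delta$. The letters $\ell$ and $p$ denote prime numbers. Put
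\[
P(\ell)=\sum_{J}(-1)^{|J|}\ell^{\,r-r_J},\qquad
A_\ell=1-\frac{\ell\,(\ell^r-1-P(\ell))}{(\ell-1)(\ell^{r+1}-1)},\qquad
A=\prod_{\ell:\,A_\ell>0}A_\ell .
\]
As $A_\ell=1+O(\ell^{-2})$, the number $A$ is positive. It depends only on the ranks $r_J$. We write $\ord_\p$ and $\ind_\p$ for the order and the index of the reduction of a group or an element.

\begin{theorem}\label{thm:equal}
Assume GRH. Let $K$ be a number field and $W_1,\ldots,W_k\subset K^\times$. We have $\ord_\p(W_1)=\ldots=\ord_\p(W_k)$ for infinitely many primes $\p$ if and only if
\begin{itemize}
\item[$(*)$] for each prime $\ell\mid w$ there is a homomorphism $W\to\Z/\ell\Z$ which is nonzero on every $W_i$.
\end{itemize}
In that case the number of such primes of norm at most $x$ is
\begin{equation}\label{eq:asymp}
cA\,\li(x)+O\left(\frac{x\log\log x}{(\log x)^2}\right),
\end{equation}
where $c$ is a positive rational number.
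\end{theorem}

Necessity is easy to see. Call $\p$ \emph{good} if $\p\nmid w$ and all elements of $W$ are units at $\p$. Reduction at a good prime is injective on the torsion of $W$, so the image of $W$ is a cyclic group of order divisible by $w$. If the orders are equal, every $W_i$ maps onto this image. Composing with a surjection onto $\Z/\ell\Z$ gives $(*)$.

For $W_i=\langle a_i\rangle$ the condition asks for integers $c_i$ prime to $\ell$ such that $\sum c_if_i\equiv0\pmod\ell$ whenever $\prod a_i^{f_i}=1$. For $\ell=2$ this is J\"arviniemi's parity condition. His criterion therefore holds in every number field with no nontrivial root of unity of odd order. In every other number field it fails, as the triple $2,\,2^\ell,\,2\zeta_\ell$ shows. In Section \ref{sec:discussion} we see that over $\Q(\zeta_3)$ the problem is NP-hard.

More generally, one may prescribe the ratios of the orders. Call a tuple $(n_1,\ldots,n_k)$ of positive integers \emph{admissible} if there is a homomorphism $\rho:W\to\Q/\Z$, injective on the torsion of $W$, such that $|\rho(W_i)|/n_i$ is independent of $i$. By Lemma \ref{lem:local} one may require $\rho$ to be killed by $(wn_1\cdots n_k)^2$, so admissibility is a finite check.

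\begin{theorem}\label{thm:ratio}
Assume GRH. In the setting of Theorem \ref{thm:equal}, there are infinitely many $\p$ for which $\ord_\p(W_i)/n_i$ is independent of $i$ if and only if $(n_1,\ldots,n_k)$ is admissible. These primes then satisfy \eqref{eq:asymp}, with the same $A$ and some positive rational $c$.
\end{theorem}

Allowing groups in place of elements gives the answer for matrices.

\begin{corollary}\label{cor:matrix}
Assume GRH. Let $M_1,\ldots,M_k$ be invertible matrices over a number field $K$, and let $V_i$ be the group generated by the eigenvalues of $M_i$. The matrices have equal orders modulo infinitely many primes of $K$ if and only if both of the following hold:
\begin{enumerate}
\item all or none of the $M_i$ are diagonalizable over $\overline K$;
\item the $V_i$ are all finite and equal, or they are all infinite and satisfy $(*)$.
\end{enumerate}
These primes then have positive lower density.
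\end{corollary}

Condition $(*)$ makes no reference to the field, and it is in fact the answer over every field. To make sense of reductions one places the groups in a finitely generated subring.

\begin{theorem}\label{thm:domain}
Let $R$ be an integral domain, finitely generated as a ring, and let $W_1,\ldots,W_k\subset R^\times$. If $R$ has characteristic zero, assume GRH. The maximal ideals modulo which the $W_i$ have equal orders are Zariski dense in $\textup{Spec}\,R$ if and only if $(*)$ holds.
\end{theorem}

The last section of \cite{J} asks which rationals have strictly decreasing orders infinitely often, and which systems of exponential congruences are solvable infinitely often. We answer both questions by finite criteria.

\begin{theorem}\label{thm:ordering}
Assume GRH. Let $a_1,\ldots,a_k$ be elements of infinite order in $K^\times$, where $K$ is a number field, and let $W_i=\langle a_i\rangle$. Let $\mathcal N$ be the finite set of admissible tuples whose entries divide $\Delta^{2k}$.
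\begin{enumerate}
\item We have $\ord_\p(a_1)>\ldots>\ord_\p(a_k)$ for infinitely many $\p$ if and only if
\[
\lambda_1n_1>\ldots>\lambda_kn_k
\]
for some $(n_i)\in\mathcal N$ and some positive reals $\lambda_i$ such that $\lambda_i=\lambda_j$ whenever $a_i$ and $a_j$ are multiplicatively dependent.
\item Let $I$ be a set of pairs of indices. There are infinitely many $\p$ for which each congruence $a_j^x\equiv a_i\pmod\p$, $(i,j)\in I$, is solvable if and only if some tuple in $\mathcal N$ has $n_i\mid n_j$ for all $(i,j)\in I$.
\end{enumerate}
In both cases the set of primes has positive lower density if it is infinite.
\end{theorem}

Finally we bound the least prime. Fan and Pollack \cite{FP} proved under GRH that an integer $g$, not $-1$ or a square, is a primitive root modulo some prime $p\ll(\log 2|g|)^{19}$; see also \cite{JN}. We obtain a bound of this shape for any number of rationals.

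\begin{theorem}\label{thm:least}
Assume GRH. For all positive integers $k$ and $t$ there is $\kappa=\kappa(k,t)$ with the following property. Let $a_1,\ldots,a_k\in\Q\setminus\{0,\pm1\}$ have numerators and denominators at most $H\ge16$ in absolute value. If $\ord_p(a_1)=\ldots=\ord_p(a_k)=(p-1)/t$ for infinitely many $p$, then this holds for some $p\le(\log H)^\kappa$.
\end{theorem}

For positive $a_i$ the hypothesis holds with $t=2$ by \cite[Section 5]{J}. Hence any $k$ positive rationals other than $1$ have equal orders modulo some prime $p\le(\log H)^{\kappa(k,2)}$. Only the exponent can be improved, since $a_1$ may be divisible by all primes up to $\frac12\log H$.

\section{Hooley's method}

We recall the tools needed for counting primes. Until Section \ref{sec:least}, implied constants may depend on the field, the groups and the tuple $(n_i)$.

\begin{proposition}[Perucca and Sgobba \cite{PeS}]\label{prop:kummer}
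If $b_1,\ldots,b_r$ are multiplicatively independent elements of a number field $K$, then for all $n\ge1$
\[
[K(\zeta_n,b_1^{1/n},\ldots,b_r^{1/n}):K]\gg\varphi(n)n^r .
\]
\end{proposition}

The next statement is the Chebotarev density theorem of Lagarias and Odlyzko, combined with the usual discriminant bound \cite[Sections 1 and 2]{Serre}.

\begin{proposition}\label{prop:cheb}
Assume GRH. Let $L/K$ be a Galois extension of number fields of degree $d$, unramified outside the divisors of a positive integer $B$. Let $C$ be a union of conjugacy classes of $\Gal(L/K)$. The number of unramified primes of $K$ of norm at most $x$ with Frobenius in $C$ is
\[
\frac{|C|}{d}\li(x)+O\big(|C|\,x^{1/2}\log(dBx)\big),
\]
where the implied constant depends only on $K$.
\end{proposition}

The following lemma is Hooley's argument \cite{Hooley}, with prime powers in place of primes.

\begin{lemma}\label{lem:tail}
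Assume GRH. Let $a\in K^\times$ have infinite order and let $y\ge2$. The number of $\p$ of norm at most $x$ for which $\ind_\p(a)$ is divisible by a prime power $q>y$ is
\[
\ll\frac{x}{y\log x}+\frac{x\log\log x}{(\log x)^2}.
\]
\end{lemma}

\begin{proof}
Put $\xi_1=x^{1/2}/(\log x)^3$ and $\xi_2=x^{1/2}\log x$. If $q\mid\ind_\p(a)$, then $\p$ splits completely in $K(\zeta_q,a^{1/q})$, which has degree $\gg q^2$. So the range $y<q\le\xi_1$ contributes
\[
\ll\sum_{y<q\le\xi_1}\left(\frac{\li(x)}{q^2}+x^{1/2}\log x\right)\ll\frac{x}{y\log x}+\frac{x}{(\log x)^2}.
\]

For $\xi_1<q\le\xi_2$ we discard the $O(x^{1/2})$ primes of degree greater than one and use only $N\p\equiv1\pmod q$. The Brun--Titchmarsh inequality and Mertens' theorem bound the rest by
\[
\ll\frac{x}{\log x}\sum_{\xi_1<q\le\xi_2}\frac1q\ll\frac{x\log\log x}{(\log x)^2}.
\]

If $q>\xi_2$, then $a^m\equiv1\pmod\p$ for some positive $m<x/\xi_2$. Write $a=\alpha/\beta$ with $\alpha,\beta$ integral. The norm of $\alpha^m-\beta^m$ is nonzero and of size $e^{O(m)}$, so each $m$ accounts for $O(m)$ primes. The total is $O(x/(\log x)^2)$.
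\end{proof}

\section{Galois groups of Kummer-type extensions}\label{sec:kummer}

We describe Galois groups through their action on radicals, as in \cite{LMS}, and read the orders from Frobenius elements, as in \cite{Pink}. The useful point for us is to treat the torsion generator of $W$ in the same way as the free generators.

Fix roots of unity $\zeta_n$ of order $n$ with $\zeta_{mn}^m=\zeta_n$. Write $W=\langle b_0\rangle\times\langle b_1,\ldots,b_r\rangle$ with $b_0=\zeta_w$. Choose compatible systems of roots $b_j^{1/n}$, taking $b_0^{1/n}=\zeta_{wn}$. Let
\[
K_n=K(b_0^{1/n},\ldots,b_r^{1/n}),\qquad K_\infty=\bigcup_nK_n,\qquad G=\Gal(K_\infty/K).
\]
An element $\sigma\in G$ is determined by the vector $z=(z_0,\ldots,z_r)\in\widehat\Z^{r+1}$ for which
\[
\sigma(b_j^{1/n})=\zeta_n^{z_j}b_j^{1/n}\qquad\text{for all $j$ and $n$.}
\]
In particular $\sigma(\zeta_n)=\zeta_n^{1+wz_0}$. In this way $G$ is a closed subgroup of $X=\prod_\ell X_\ell$, where
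\[
X_\ell=\{z\in\Z_\ell^{r+1}:1+wz_0\in\Z_\ell^\times\}
\]
has the group law $(z,z')\mapsto z+(1+wz_0)z'$. Left translations preserve the additive measure of $\Z_\ell^{r+1}$. Hence the Haar probability measure $\nu_\ell$ of $X_\ell$ is the normalized restriction of the additive measure.

\begin{proposition}\label{prop:open}
There is a positive integer $N$ such that $G$ contains every $z\in X$ with $z\equiv0\pmod N$.
\end{proposition}

\begin{proof}
The image of $X$ modulo $n$ has
\[
n^{r+1}\prod_{\ell\mid n,\ \ell\nmid w}(1-1/\ell)\le w\varphi(n)n^r
\]
elements. The image of $G$ has $[K_n:K]\gg\varphi(n)n^r$ elements by Proposition \ref{prop:kummer}. So the closed subgroup $G$ has finite index in $X$ and is open.
\end{proof}

Let $L_i$ be the preimage of $W_i$ under the surjection $\Z^{r+1}\to W$, $m\mapsto\prod b_j^{m_j}$. The kernel of this map is generated by $(w,0,\ldots,0)$, which thus lies in every $L_i$. For $z\in\Z_\ell^{r+1}$ define
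\[
e_i(z)=\min_{m\in L_i}v_\ell(m\cdot z).
\]
Since $L_1+\ldots+L_k=\Z^{r+1}$, we have
\begin{equation}\label{eq:homog}
\min_ie_i(z)=\min_jv_\ell(z_j),\qquad e_i(\ell z)=e_i(z)+1.
\end{equation}

\begin{proposition}\label{prop:frob}
Let $\sigma\in G$ have $\ell$-component $z$, and let $q=\ell^e$.
\begin{itemize}
\item[(i)] We have $e_i(z)\ge e$ if and only if $\sigma$ fixes all $q$th roots of all elements of $W_i$.
\item[(ii)] Suppose that $q\mid n$ and that $\sigma$ restricts on $K_n$ to a Frobenius element of a good prime $\p\nmid n$. Then $e_i(z)\ge e$ if and only if $q\mid\ind_\p(W_i)$.
\end{itemize}
\end{proposition}

\begin{proof}
The roots in (i) are the numbers $\beta_m=\prod_j(b_j^{1/q})^{m_j}$ with $m\in L_i$, and $\sigma(\beta_m)=\zeta_q^{m\cdot z}\beta_m$. This proves (i).

In (ii), $\sigma$ fixes $\beta_m$ if and only if $\beta_m^{N\p-1}\equiv1$ modulo the chosen prime above $\p$. For $\beta_m=\zeta_q$ this says that $q\mid N\p-1$. Given that, the other conditions say that $a^{(N\p-1)/q}\equiv1\pmod\p$ for all $a\in W_i$.
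\end{proof}

\section{Densities for prescribed ratios}

Fix positive integers $n_1,\ldots,n_k$. Let $\mathcal M$ be the set of good primes for which $\ord_\p(W_i)/n_i$, or equivalently $n_i\ind_\p(W_i)$, is independent of $i$. The corresponding local sets are
\[
E_\ell=\{z\in\Z_\ell^{r+1}\setminus\{0\}:e_i(z)+v_\ell(n_i)\text{ is independent of }i\}.
\]
Let $T=\max_iv_\ell(n_i)$. By \eqref{eq:homog} there is a disjoint decomposition
\begin{equation}\label{eq:cone}
E_\ell=\bigsqcup_{j\ge0}\ell^jE_\ell^0,\qquad E_\ell^0=\{z:e_i(z)=T-v_\ell(n_i)\text{ for all }i\}.
\end{equation}
The set $E_\ell^0$ is a union of residue classes modulo $\ell^{T+1}$. Let $\mu$ be the Haar probability measure of $G$, and put $E=G\cap\prod_\ell E_\ell$ and $\delta=\mu(E)$. The two subsections below prove the following results.

\begin{theorem}\label{thm:count}
Assume GRH. The number of $\p\in\mathcal M$ of norm at most $x$ is
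\[
\delta\,\li(x)+O\big(x\log\log x/(\log x)^2\big).
\]
\end{theorem}

\begin{theorem}\label{thm:product}
The number $\delta/A$ is rational. It is positive if and only if $E_\ell\ne\emptyset$ for all $\ell$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:count}: counting the primes}

Let $x$ be large and put $y=\log x/(12(r+1))$. We may assume that $y$ exceeds every $n_i$. Let $n$ be the product, over $\ell\le y$, of the least power of $\ell$ exceeding $y$. Then $n\le y^{2\pi(y)}\le e^{3y}$, so $[K_n:K]\le n^{r+1}\le x^{1/4}$.

Let $D$ be the set of $\sigma\in G$ such that, for each $\ell\le y$, the $\ell$-component $z$ lies in $E_\ell$ and has $\ell^{e_i(z)}\le y$ for all $i$. By Proposition \ref{prop:frob}(i), $D$ is the preimage of a union of conjugacy classes of $\Gal(K_n/K)$. By Proposition \ref{prop:cheb}, the number of primes of norm at most $x$ with Frobenius in these classes is
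\[
\mu(D)\li(x)+O(x^{3/4}\log x).
\]

Fix $a_i\in W_i$ of infinite order, and note that $\ind_\p(W_i)\mid\ind_\p(a_i)$. Let $\p\nmid n$ be a good prime such that no $\ind_\p(a_i)$ has a prime power divisor exceeding $y$. By Proposition \ref{prop:frob}(ii), $\p$ lies in $\mathcal M$ if and only if its Frobenius lies in the classes above. By Lemma \ref{lem:tail}, the other primes number $O(x\log\log x/(\log x)^2)$.

Similarly, an element of the symmetric difference of $D$ and $E$ fixes $K(\zeta_q,a_i^{1/q})$ for some $i$ and some prime power $q>y$. Hence
\[
|\mu(D)-\delta|\ll\sum_{q>y}q^{-2}\ll1/\log x,
\]
and the theorem follows.

\subsection{Proof of Theorem \ref{thm:product}: the product formula}

We first show that
\begin{equation}\label{eq:factor}
\nu_\ell(E_\ell\cap X_\ell)=A_\ell\qquad\text{for }\ell\nmid\Delta n_1\cdots n_k .
\end{equation}
Let $z\not\equiv0\pmod\ell$. If $z_0$ is a unit, then so is $wz_0$, and all $e_i(z)$ vanish. So $z\in E_\ell$. If $\ell\mid z_0$, then $b_j\mapsto z_j$ defines a nonzero homomorphism $W\to\Z/\ell\Z$, and $z\in E_\ell$ exactly when it is nonzero on every $W_i$.

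As $\ell\nmid\Delta$, exactly $\ell^{r-r_J}$ homomorphisms $W\to\Z/\ell\Z$ vanish on $W_J$. By inclusion-exclusion, $P(\ell)$ homomorphisms are nonzero on every $W_i$. Thus $\ell^r-1-P(\ell)$ nonzero classes modulo $\ell$ lie outside $E_\ell$. By \eqref{eq:cone}, the complement of $E_\ell$ has additive measure
\[
\frac{\ell^r-1-P(\ell)}{\ell^{r+1}}\sum_{j\ge0}\ell^{-j(r+1)}=\frac{\ell^r-1-P(\ell)}{\ell^{r+1}-1}.
\]
On this complement $\ell\mid z_0$, so it is contained in $X_\ell$. The additive measure of $X_\ell$ is $1-1/\ell$, and \eqref{eq:factor} follows.

Now let $\ell$ be arbitrary and let $B\subset X_\ell$ be compact and open. Each set $B\cap\ell^jE_\ell^0$ is compact and open, so it has rational measure. For all large $j$ it is empty if $0\notin B$, and it is all of $\ell^jE_\ell^0$ if $0\in B$. Summing a geometric series shows that $\nu_\ell(B\cap E_\ell)$ is rational.

By Proposition \ref{prop:open}, $G$ is a finite disjoint union of sets $\prod_\ell B_\ell$, where each $B_\ell$ is compact and open and $B_\ell=X_\ell$ for $\ell\nmid N$. On $G$ we have $\mu=[X:G]\prod_\ell\nu_\ell$. Together with \eqref{eq:factor} this shows that $\delta/A$ is rational.

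If some $E_\ell$ is empty, then $\delta=0$. Suppose that none is. We have
\[
\delta\ge\prod_\ell\nu_\ell\big(E_\ell\cap X_\ell\cap N\Z_\ell^{r+1}\big).
\]
The set in each factor contains the nonempty open set $\ell^jE_\ell^0$ for large $j$, so each factor is positive. Almost all factors equal $A_\ell$. Hence $\delta>0$.

\section{Proof of Theorems \ref{thm:equal} and \ref{thm:ratio}: equality and ratios of orders}

It remains to decide when the sets $E_\ell$ are nonempty. They are defined in terms of the abstract groups $W_i\subset W$, so the next lemma is valid over any field.

\begin{lemma}\label{lem:local}
The tuple $(n_1,\ldots,n_k)$ is admissible if and only if all $E_\ell$ are nonempty. In that case $\rho$ may be chosen to be killed by $(wn_1\cdots n_k)^2$. If $(*)$ holds, then $(1,\ldots,1)$ is admissible.
\end{lemma}

\begin{proof}
For $z\in\Z_\ell^{r+1}$ with $z_0\ne0$ define
\[
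\rho_z:W\to\Q_\ell/\Z_\ell,\qquad\prod_jb_j^{m_j}\mapsto\frac{m\cdot z}{wz_0}.
\]
This is well defined, as $m=(w,0,\ldots,0)$ gives $1\in\Z_\ell$. It sends $b_0$ to $1/w$, so it is injective on the $\ell$-power torsion of $W$. Moreover,
\begin{equation}\label{eq:size}
|\rho_z(W_i)|=\ell^{\,v_\ell(wz_0)-e_i(z)}.
\end{equation}

Suppose that all $E_\ell$ are nonempty. For each $\ell\mid wn_1\cdots n_k$ pick $z\in E_\ell^0$. Changing $z_0$ by a multiple of $\ell^{T+1}$, we may assume that $v_\ell(z_0)\le T+1$. Then $\rho_z$ is killed by $\ell^{v_\ell(w)+T+1}$, which divides $(wn_1\cdots n_k)^2$. Let $\rho$ be the sum of these maps in $\Q/\Z=\bigoplus_\ell\Q_\ell/\Z_\ell$. It is injective on torsion, and $|\rho(W_i)|/n_i$ is independent of $i$ by \eqref{eq:size}.

Conversely, let $\rho$ be as in the definition of admissibility, with $\ell$-component $\rho_\ell$. Lift each $\rho_\ell(b_j)$ to $u_j\in\Q_\ell$ so that $wu_0$ is a unit. This is automatic if $\ell\mid w$, and otherwise we take $u_0=1$. Choose $s$ so that $z=\ell^s(u_0,\ldots,u_r)$ is integral. Then $\rho_z$ is a unit multiple of $\rho_\ell$, and $z\in E_\ell$ by \eqref{eq:size}.

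Finally, assume $(*)$ and let all $n_i$ be $1$. If $\ell\nmid w$, take $z=(1,0,\ldots,0)$. If $\ell\mid w$, let $\chi:W\to\Z/\ell\Z$ be given by $(*)$ and take $z_j\equiv\chi(b_j)\pmod\ell$. In both cases all $e_i(z)$ vanish, so $z\in E_\ell$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ratio} and \ref{thm:equal}]
If $\p\in\mathcal M$, compose reduction modulo $\p$ with an embedding of the multiplicative group of the residue field into $\Q/\Z$. This shows that $(n_i)$ is admissible. Conversely, if $(n_i)$ is admissible, then Lemma \ref{lem:local} and Theorems \ref{thm:count} and \ref{thm:product} give \eqref{eq:asymp} with $c$ positive and rational. This proves Theorem \ref{thm:ratio}.

The necessity of $(*)$ was shown in the introduction. The rest of Theorem \ref{thm:equal} follows from Theorem \ref{thm:ratio} and the last part of Lemma \ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:matrix}]
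Let $L$ be a finite extension of $K$ containing all the eigenvalues. Write $M_i=S_iU_i$ with commuting factors, $S_i$ diagonalizable and $U_i$ unipotent. Let $\mathfrak P$ be a prime of $L$ outside a suitable finite set, with residue characteristic $p$. Modulo $\mathfrak P$, the order of $S_i$ is $\ord_{\mathfrak P}(V_i)$, which is prime to $p$. The order of $U_i$ is $1$ if $U_i$ is the identity, and $p$ otherwise. So the $M_i$ have equal orders exactly when (1) holds and the numbers $\ord_{\mathfrak P}(V_i)$ are equal.

If $V_i$ is finite, then $\ord_{\mathfrak P}(V_i)=|V_i|$ for almost all $\mathfrak P$. If it is infinite, then $\ord_{\mathfrak P}(V_i)\to\infty$ with $N\mathfrak P$. The criterion now follows from Theorem \ref{thm:equal} over $L$. The primes of $K$ below a set of primes of $L$ of positive density have positive lower density.
\end{proof}

\section{Proof of Theorem \ref{thm:domain}: arbitrary fields}

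A dense set of maximal ideals has a member containing none of the elements $\zeta-1$, where $\zeta\ne1$ is torsion in $W$. Necessity then follows as in the introduction.

Assume $(*)$, and let $0\ne f\in R$. We need a ring homomorphism from $R[1/f]$ to a finite field under which the $W_i$ have images of equal order. Its kernel in $R$ is then a suitable maximal ideal not containing $f$.

We use the specialization theorem of Grunewald and Segal \cite{GS}: given a finitely generated domain and a finitely generated group of its units, there is a ring homomorphism to a global field which is injective on that group. Applying it to $R[1/f]$ and $W$, we may assume that $R[1/f]$ lies in a global field $K$. If $K$ is a number field, Theorem \ref{thm:equal} finishes the proof.

So let $K$ be a function field with field of constants $\F_q$. Choose a smooth affine curve $Y$ with function field $K$ on which all elements of $R[1/f]$ are regular. Its unit group has the form
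\[
U=\F_q^\times\times\langle u_1,\ldots,u_s\rangle
\]
with independent $u_j$, and it contains $W$.

As $w\mid q-1$, Lemma \ref{lem:local} gives a homomorphism $\rho:W\to\overline{\F}_q^\times$, injective on torsion, with all $|\rho(W_i)|$ equal. Composing with an automorphism of the group $\overline{\F}_q^\times$, we may assume that $\rho$ is the identity on $W\cap\F_q^\times$. Extend it to $W\F_q^\times$ by the identity on $\F_q^\times$, and then to $U$ by divisibility of the target. Let $Q=q^n$ run through the powers of $q$ with $\rho(U)\subset\F_Q^\times$.

Let $\mathcal H$ be the set of homomorphisms $U\to\F_Q^\times$ which are the identity on $\F_q^\times$. The values at the $u_j$ identify $\mathcal H$ with $(\F_Q^\times)^s$. Fix $a_i\in W_i$ of infinite order. Let $S$ be the finite set of primes $\ell$ such that $\ell\le2k$ or some $a_i$ lies in $\F_q^\times U^\ell$. Let $\mathcal B$ consist of the $\theta\in\mathcal H$ with the following properties:
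\begin{itemize}
\item for $\ell\in S$, the $\ell$-primary components of $\theta$ and $\rho$ agree;
\item for $\ell\notin S$ dividing $Q-1$, no $\theta(a_i)$ is an $\ell$th power in $\F_Q^\times$.
\end{itemize}
For $\theta\in\mathcal B$ the orders $|\theta(W_i)|$ are equal, since their $\ell$-parts are equal for every $\ell$. It suffices to find a point of $Y(\F_Q)$ whose evaluation map lies in $\mathcal B$.

Let $\omega$ be the number of prime divisors of $Q-1$, so that $2^\omega=Q^{o(1)}$. Let $Q_S$ be the $S$-part of $Q-1$. Since $v_\ell(q^n-1)\le v_\ell(n)+O(1)$ for $\ell\in S$, we have $Q_S\ll n$. The conditions at different primes are independent, and each $\ell\notin S$ excludes a proportion at most $k/\ell\le1/2$. Hence
\[
\beta:=|\mathcal B|/|\mathcal H|\ge Q_S^{-s}2^{-\omega}=Q^{-o(1)}.
\]
By inclusion-exclusion, the indicator function of $\mathcal B$ is a signed sum of at most $2^{k\omega}$ indicator functions of cosets of subgroups. The absolute values of its Fourier coefficients therefore have sum at most $2^{k\omega}$.

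At the evaluation map of a point $y$, a nontrivial character of $\mathcal H$ takes the value $\chi(u(y))$. Here $\chi$ is a character of $\F_Q^\times$ of some order $d>1$, and $u=\prod u_j^{m_j}$ with $\gcd(m_1,\ldots,m_s,d)=1$. For $\ell\mid d$ the function $u$ is not an $\ell$th power in $K\overline{\F}_q$. Indeed, an $\ell$th root would have a Galois invariant divisor. By Hilbert's Theorem 90 it would be a constant multiple of an element of $U$, and so $\ell$ would divide all $m_j$. Weil's bound for multiplicative character sums therefore gives
\[
\sum_{y\in Y(\F_Q)}\chi(u(y))\ll Q^{1/2},
\]
with a constant depending only on the genus of $Y$ and its number of points at infinity.

The number of suitable points is thus $\beta\,|Y(\F_Q)|+O(2^{k\omega}Q^{1/2})$. As $|Y(\F_Q)|\sim Q$, this is positive for large $Q$.

\section{Proof of Theorem \ref{thm:ordering}: comparing orders}

Write $i\sim j$ if $a_i$ and $a_j$ are multiplicatively dependent. This is an equivalence relation. The following lemma reduces both questions to finitely many tuples.

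\begin{lemma}\label{lem:compress}
For every admissible tuple $(o_i)$ there is $(n_i)\in\mathcal N$ such that $n_i/n_j=o_i/o_j$ whenever $i\sim j$, and $n_i\mid n_j$ whenever $o_i\mid o_j$.
\end{lemma}

\begin{proof}
Fix $\ell$ and put $d=v_\ell(\Delta)$. By Lemma \ref{lem:local} there is $z\ne0$ with $e_i(z)+v_\ell(o_i)$ independent of $i$. If $i\sim j$, then $a_j$ is torsion in $W/W_i$, so $\Delta L_j\subset L_i$. By symmetry,
\begin{equation}\label{eq:close}
|e_i(z)-e_j(z)|\le d\qquad\text{for }i\sim j.
\end{equation}
We will change $z$ so that $\max e_i-\min e_i\le2kd$, keeping all inequalities $e_i\ge e_j$ and all differences $e_i-e_j$ with $i\sim j$. Setting $v_\ell(n_i)=\max_je_j(z)-e_i(z)$ for every $\ell$ then gives the required tuple, by Lemma \ref{lem:local}.

If $d=0$, then $\ell\nmid w$, and by \eqref{eq:close} we may replace $z$ with $(1,0,\ldots,0)$.

Let $d\ge1$. Suppose that $\alpha<\beta$ are consecutive values among the $e_i(z)$ and that $\beta-\alpha\ge d+2$. By \eqref{eq:close}, the set $J=\{i:e_i(z)\ge\beta\}$ is a union of equivalence classes. Let $\Lambda$ be the saturation of $L_J=\sum_{i\in J}L_i$ in $\Z^{r+1}$, and write $\Z^{r+1}=\Lambda\oplus\Lambda'$. Since $\Z^{r+1}/L_J\cong W/W_J$, we have $\Delta\Lambda\subset L_J$. Thus the linear form $z$ has valuation at least $\beta-d\ge\alpha+2$ on $\Lambda$.

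Replace $z$ by the form which equals $z/\ell$ on $\Lambda$ and $z$ on $\Lambda'$. This lowers $e_i$ by one for $i\in J$. It does not change $z$ modulo $\ell^{\alpha+1}$, so the other $e_i$ stay the same. The inequalities and differences to be kept are preserved. After finitely many such steps all gaps are at most $d+1$, and then $\max e_i-\min e_i\le(k-1)(d+1)\le2kd$.
\end{proof}

The orders $o_i=\ord_\p(a_i)$ at a good prime form an admissible tuple, and $a_j^x\equiv a_i\pmod\p$ is solvable exactly when $o_i\mid o_j$. So Lemma \ref{lem:compress} gives necessity in both parts of the theorem, with $\lambda_i=o_i/n_i$ in the first. Sufficiency in the second part follows from Theorem \ref{thm:ratio}.

For sufficiency in the first part, let $\rho$ be a homomorphism showing that $(n_i)$ is admissible. For each equivalence class $C$, let $\lambda_C$ be the common value of the $\lambda_i$ with $i\in C$. The $a_i$ with $i\notin C$ are nonzero in $(W/W_C)\otimes\Q$. Hence there is a homomorphism $\psi_C:W\to\Z$ with $\psi_C(a_i)=0$ exactly for $i\in C$.

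As $y\to\infty$, choose distinct primes $\ell_C=(1+o(1))y/\lambda_C$, and put
\[
\rho'=\rho+\sum_C\frac{\psi_C}{\ell_C}:W\to\Q/\Z .
\]
This agrees with $\rho$ on torsion. For large $y$ and $i\in C$, the order of $\rho'(a_i)$ is that of $\rho(a_i)$ multiplied by $\prod_{C'\ne C}\ell_{C'}$. These orders are proportional to the numbers $n_i/\ell_C=(1+o(1))\lambda_in_i/y$. So they form a strictly decreasing admissible tuple, and Theorem \ref{thm:ratio} applies.

\section{Proof of Theorem \ref{thm:least}: the least prime}\label{sec:least}

In this section implied constants depend only on $k$ and $t$. Put $h=\log H>2$ and $x=h^\kappa$, where $\kappa$ is large. As in \cite{FP}, we make Hooley's argument uniform. We work inside a single Frobenius class, chosen to fill a proportion $\gg1$ of the primes in an arithmetic progression.

Let $n$ be $t$ times the product of the primes which divide $t$ or are at most $8k$. Let $g$ be the product of the primes $\ell\nmid n$ for which some $a_i$ is an $\ell$th power in $\Q$. Then $g\le(2h)^k$, so $m=ng\ll h^k$. Put
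\[
L=\Q(\zeta_m,a_1^{1/n},\ldots,a_k^{1/n}),\qquad\Gamma=\Gal(L/\Q(\zeta_m)).
\]
The group $\Gamma$ is abelian, is killed by $n$, and has order at most $n^k$. Complex conjugation acts on it by inversion.

\begin{lemma}\label{lem:degree}
If $\ell\nmid m$ and $F=\Q(\zeta_\ell,a_i^{1/\ell})$, then $[LF:L]\ge\ell(\ell-1)/2$.
\end{lemma}

\begin{proof}
The prime $\ell$ is odd and $a_i$ is not an $\ell$th power, so $\Gal(F/\Q)$ is the full affine group of $\F_\ell$. Its commutator subgroup has order $\ell$, while that of $\Gal(L/\Q)$ lies in $\Gamma$. Hence $F\not\subset L$. Every nontrivial normal subgroup of the affine group contains the translations, so $F\cap L\subset\Q(\zeta_\ell)$. As $\Q(\zeta_\ell)\cap\Q(\zeta_m)=\Q$, the group $\Gamma$ surjects onto the cyclic group $\Gal(F\cap L/\Q)$. Complex conjugation acts on this group both trivially and by inversion, so its order is at most $2$.
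\end{proof}

We ignore the $O(h)$ primes dividing $m$ or a numerator or denominator of some $a_i$. Among the others, choose a prime $p_0$ at which all $a_i$ have index $t$, and let $C$ be its Frobenius class in $\Gal(L/\Q)$. Then $|C|\le|\Gamma|\ll1$. Let $\mathcal A$ be the set of $p\le x$ with Frobenius class $C$. By Proposition \ref{prop:cheb},
\[
|\mathcal A|=M+O\big(x^{1/2}(h+\log x)\big),\qquad M=\frac{|C|\,\li(x)}{[L:\Q]}\gg\frac{x}{\varphi(m)\log x}.
\]

Let $p\in\mathcal A$. For $\ell\mid n$ we have $v_\ell(n)=v_\ell(t)+1$, so the Frobenius class forces $v_\ell(\ind_p(a_i))=v_\ell(t)$ for all $i$. For $\ell\mid g$ we have $p\equiv p_0\not\equiv1\pmod\ell$, since otherwise $\ell$ would divide some index at $p_0$. Thus all $a_i$ have index $t$ at $p$ unless some $\ell\nmid m$ divides some $\ind_p(a_i)$. We bound the number of these exceptions in three ranges. Put $\xi=h^{k+2}(\log x)^3$.

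Suppose that $\ell\le x^{1/2}/\xi$. At most $|C|$ elements of $\Gal(LF/\Q)$ fix $F$ and restrict into $C$. By Proposition \ref{prop:cheb} and Lemma \ref{lem:degree}, the number of exceptions is at most
\[
k\sum_{\ell>8k}\frac{2M}{\ell(\ell-1)}+O\left(\frac{x(h+\log x)}{\xi}\right)\le\frac M4+O\left(\frac{M}{\log x}\right).
\]

Suppose that $x^{1/2}/\xi<\ell\le x^{1/2}\xi$. Then $p$ lies in one residue class modulo $m\ell$, and $m\ell\le x^{3/4}$ for large $\kappa$. By the Brun--Titchmarsh inequality and Mertens' theorem, the number of exceptions is
\[
\ll\frac{x}{\varphi(m)\log x}\sum_{x^{1/2}/\xi<\ell\le x^{1/2}\xi}\frac1\ell\ll M\,\frac{\log\xi}{\log x}.
\]

Suppose that $\ell>x^{1/2}\xi$. Then $p$ divides the numerator of $a_i^j-1$ for some $i$ and some positive $j<x^{1/2}/\xi$. This numerator has $O(jh)$ prime factors, so there are $O(hx/\xi^2)=O(M/\log x)$ exceptions.

Altogether at least $M\big(3/4-O(\log\xi/\log x)\big)$ primes $p\le x$ have the required property. As $\kappa\to\infty$, the ratio $\log\xi/\log x$ tends to zero uniformly for $h>2$. This proves the theorem.

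\section{Discussion}\label{sec:discussion}

For rational numbers, $(*)$ is a system of linear equations modulo $2$. For odd $\ell$ it asks for a vector avoiding given hyperplanes, which is the critical problem of Crapo and Rota \cite{CR}. This difficulty is inherent in the question. Given a finite graph, attach distinct prime numbers $p_v$ to its vertices, and let $p$ be one more prime. In $\Q(\zeta_3)$ consider the numbers
\[
p,\qquad\zeta_3p,\qquad p_u/p_v\quad\text{for each edge }uv.
\]
Here $w=3$ and $W=\langle\zeta_3\rangle\times\langle p\rangle\times W'$, where $W'$ is generated by the quotients. The group $W'$ is a direct factor of the group generated by the $p_v$. So the homomorphisms $W'\to\Z/3\Z$ are those induced by colourings of the vertices, and $(*)$ holds exactly when the graph is $3$-colourable. By Theorem \ref{thm:equal}, deciding the Schinzel--W\'ojcik problem over $\Q(\zeta_3)$ is NP-hard.

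One might hope that the least prime with equal orders is always $O_k((\log H)^\kappa)$ with an absolute exponent $\kappa$. This is false. Let $k\ge3$, let $B\ge2$ be a power of two, let $q_0=1$, and let $q_1,\ldots,q_{k-2}$ be the first odd primes. The numbers
\[
2,\qquad-2,\qquad q_j^B/q_{j-1}\quad(1\le j\le k-2)
\]
satisfy $(*)$ and have $\log H\asymp_kB$. Suppose that they have a common order modulo $p$, with $2$-part $2^u$. Then $u\ge1$, since $-1\in W$. By induction on $j$, the order of $q_j$ has $2$-part $2^uB^j$. Hence $B^{k-2}$ divides the common index, and $p\gg_k(\log H)^{k-2}$.

Two questions remain. First, we have not shown that an exponent depending only on $k$ suffices for all rationals satisfying $(*)$. The example above shows that the index $t$ cannot be kept bounded. For large $t$, the middle range in Section \ref{sec:least} would need a Brun--Titchmarsh inequality inside a non-abelian Frobenius class, for moduli near $x^{1/2}$. Second, Corollary \ref{cor:matrix} gives only a positive lower density. Proving that the density exists would require control of the primes at which the eigenvalues have large residue degree, and our method does not provide this.

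\end{document}
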